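\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\CM}{\mathbb{C}_n^2(\xi)}
\newcommand{\Class}[1]{\mathcal{P}(#1)}
\newenvironment{myproof}{{\it Proof.\ }}{\hfill$\Box$\vspace{3mm}}

\title{A Short Proof of the Satisfiability Threshold for Power Law
Random 2-SAT in the Configuration Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Threshold for Power Law Random 2-SAT}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
In the configuration model of Random 2-SAT, the degrees of the variables
are independent copies of a random variable $\xi$, and the occurrences
of the variables are signed and paired into clauses at random.
Omelchenko and Bulatov showed that for a power law $\xi$ the
satisfiability threshold is at $\E\xi^2=3\E\xi$.

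We give a short, self-contained proof of their theorem. After the value
of one variable of large degree is fixed, the probability of
satisfiability obeys an exact recurrence. A single induction on this
recurrence proves unsatisfiability for all exponents of the power law
at once. The proof applies to every $\xi$ with unbounded support, and
the only limit theorem it uses is the weak law of large numbers.
\end{abstract}

\section{Introduction}

A basic question about Random Satisfiability is how likely a CNF drawn
from a given distribution is to have a solution. In the uniform model
the answer changes abruptly with the number of clauses per variable.
For 2-CNFs the change occurs at ratio 1, as shown by Chv\'atal and
Reed~\cite{CR} and by Goerdt~\cite{Goerdt}. For longer clauses see
\cite{Friedgut,DSS,Carenini}. Thresholds for 2-CNFs with independent
but non-uniform clauses are studied in \cite{MS,ABL,FR,HS}.

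The configuration model prescribes instead the \emph{degree} of each
variable, that is, the number of its occurrences. Cooper, Frieze, and
Sorkin~\cite{CFS} located the threshold for 2-CNFs with prescribed
literal degrees, provided these are at most $n^{1/11}$, where $n$ is the
number of variables. This restriction excludes heavy tails. The work
closest to the present paper is that of Omelchenko and
Bulatov~\cite{OB}. They sample the degrees from a positive
integer-valued random variable $\xi$ such that
\begin{equation}\label{eq:tail}
W\ell^{-\alpha}\le\Pr[\xi\ge\ell]\le V\ell^{-\alpha}
\qquad(\ell=1,2,\dots)
\end{equation}
for some constants $\alpha,V,W>0$. Our aim is a simple proof of their
main result.

\begin{theorem}[\cite{OB}]\label{the:OB}
Let $\phi$ be a random 2-CNF on $n$ variables in the configuration
model whose degree distribution $\xi$ satisfies \eqref{eq:tail}. Then
\[
\lim_{n\to\infty}\Pr[\phi\text{ is satisfiable}]=
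\begin{cases}
0, & \text{if } 0<\alpha\le 2 \text{ or } \E\xi^2>3\E\xi,\\
1, & \text{if } \E\xi^2<3\E\xi.
\end{cases}
\]
\end{theorem}

The difficult half is unsatisfiability. In \cite{OB} it is proved
separately for $\alpha<2$, $\alpha=2$, and $\alpha>2$. The last case
adapts the method of \cite{CFS}: the consequences of a literal and of
its negation are explored in several stages, the two explorations are
shown not to interfere, and the attempt is repeated polynomially many
times. This requires an Azuma-type inequality and concentration bounds
for heavy-tailed sums. The branching process proofs for independent
clauses \cite{Verhoeven,MS} also use repeated two-sided explorations.

We replace all of this with three observations. First, a variable of
large degree is useful: \emph{each} of its two values is very unlikely
to extend to a solution. A union bound over the two values then
suffices, so there is no interference to control and nothing to repeat.
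Second, once this value is fixed, removing one clause gives an exact
recurrence for the probability of a solution (Lemma~\ref{lem:rec}). If
the other degrees are bounded, induction yields an exponential estimate
(Lemma~\ref{lem:exp}). Third, the other degrees may be assumed bounded,
because splitting a variable into several preserves satisfiability.

Several ingredients are borrowed. The recurrence is one step of unit
clause propagation, and the exponential estimate is modelled on the
classical one for gambler's ruin. Splitting vertices is a known device
for random graphs with given degrees \cite{Janson,Hofstad}. The analogy
between 2-SAT and the giant component \cite{MR} is developed in
\cite{BBCKW,CFS,ABL}. The satisfiable half is the bicycle count of
\cite{CR}, with long paths excluded separately as in \cite{CFS,OB}. We
include it in full, but claim no new idea there. To our knowledge, what
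is new is the proof of unsatisfiability by Lemmas~\ref{lem:rec}
and~\ref{lem:exp}.

\section{Notation and preliminaries}

An event holds \emph{with high probability} (w.h.p.) if its probability
tends to 1 as $n\to\infty$. For a sequence $\bd=(d_1,\dots,d_n)$ of
nonnegative integers let
\[
S(\bd)=\sum_{i=1}^n d_i,\qquad Q(\bd)=\sum_{i=1}^n d_i(d_i-3).
\]

\subsection{Configuration model}

If $S(\bd)$ is even, the random 2-CNF $\phi(\bd)$ is defined as
follows. Variable $v_i$ receives $d_i$ \emph{clones}. A perfect matching
on the set of all clones is chosen uniformly. Independently, a fair coin
gives each clone a \emph{polarity}, which turns it into the literal
$v_i$ or $\bar v_i$. Each matched pair is a clause, and its two clones
are called \emph{partners}. As in \cite{OB}, clauses may repeat, and a
clause may contain two clones of the same variable.

We write $\phi\sim\CM$ if $\phi=\phi(\bd)$, where $d_1,\dots,d_n$ are
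independent copies of a positive integer-valued random variable $\xi$,
conditioned on $S(\bd)$ being even. (If $\xi$ is always odd, $n$ has to
be even.) The conditioning event has probability $(1+r^n)/2$, where
$r=\E(-1)^\xi$, and this either equals 1 or tends to $1/2$. Hence
whatever holds w.h.p.\ for independent degrees also holds w.h.p.\ in
$\CM$.

\subsection{Power law distributions}

We write $\xi\sim\Class{\alpha}$ if \eqref{eq:tail} holds. Since
$\xi(\xi-3)\ge(\xi^2-9)/2$, the expectation $\E[\xi(\xi-3)]$ is always
defined, and it equals $+\infty$ exactly when $\E\xi^2=\infty$. The
following is all we need to know about power laws.

\begin{lemma}\label{lem:power}
If $\xi\sim\Class{\alpha}$, then $\xi$ has unbounded support. If also
$\alpha\le2$, then $\E[\xi(\xi-3)]=+\infty$.
\end{lemma}

\begin{myproof}
The first claim holds because $W>0$. For the second,
$\E\xi^2=\sum_{\ell\ge1}(2\ell-1)\Pr[\xi\ge\ell]
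\ge W\sum_{\ell\ge1}\ell^{1-\alpha}=\infty$.
\end{myproof}

\subsection{Paths and bicycles}

A \emph{path of length} $s\ge1$ is a sequence of clones
$a_1,b_1,\dots,a_s,b_s$ such that
\begin{itemize}
\item $a_j,b_j$ are clones of a variable $u_j$ and have opposite
polarities,
\item the variables $u_1,\dots,u_s$ are distinct, and
\item $\{b_j,a_{j+1}\}$ is a clause for every $j<s$.
\end{itemize}
The path is a \emph{bicycle} if $\{b_s,a_1\}$ is not a clause, and the
partners of $a_1$ and $b_s$ are both clones of variables among
$u_1,\dots,u_s$. The next lemma is due to Chv\'atal and Reed~\cite{CR}.
We give a proof that allows a clause to repeat a variable.

\begin{lemma}\label{lem:bicycle}
Every unsatisfiable 2-CNF contains a bicycle.
\end{lemma}

\begin{myproof}
Let $\psi$ be a minimal unsatisfiable set of clauses. By minimality,
every variable of $\psi$ occurs in $\psi$ with both polarities. Take a
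longest path all of whose clones occur in $\psi$. The partners of $a_1$
and $b_s$ are clones of variables of the path, since otherwise the path
could be extended. So any longest path is a bicycle unless
$\{b_s,a_1\}$ is a clause.

In that case the $s$ clauses $\{b_j,a_{j+1}\}$, with indices modulo
$s$, form a cycle, and making every $a_j$ true satisfies them. The rest
of $\psi$ is satisfiable by minimality, so it must contain a clone $c$
of some $u_j$. Reversing and rotating the cycle if necessary, we may
assume that $j=s$ and that $c$ has the polarity of $b_s$. Replacing
$b_s$ with $c$ gives a longest path whose ends are not partners.
\end{myproof}

\subsection{The main result}

We prove a statement that makes no assumption on the shape of the tail.

\begin{theorem}\label{the:main}
Let $\xi$ be a positive integer-valued random variable and
$\phi\sim\CM$. Then
\[
\lim_{n\to\infty}\Pr[\phi\text{ is satisfiable}]=
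\begin{cases}
0, & \text{if $\xi$ has unbounded support and } \E[\xi(\xi-3)]>0,\\
1, & \text{if } \E[\xi(\xi-3)]<0.
\end{cases}
\]
\end{theorem}

The value $+\infty$ is allowed in the first case, so
Theorem~\ref{the:OB} follows from Theorem~\ref{the:main} and
Lemma~\ref{lem:power}. The two cases are
Propositions~\ref{prop:unsat} and~\ref{prop:sat} below.

\section{Satisfiability of $\CM$, when $\E[\xi(\xi-3)]>0$}

\subsection{Fixing one variable}

Let $h\ge0$ be an integer such that $h+S(\bd)$ is even. Consider the
formula $\phi(h,d_1,\dots,d_n)$, and call its first variable $x$, of
degree $h$, the \emph{hub}. Let $p(h,\bd)$ be the probability that this
formula has a satisfying assignment in which $x$ is true. By symmetry,
the probability is the same with $x$ false. Therefore
\begin{equation}\label{eq:union}
\Pr[\phi(h,d_1,\dots,d_n)\text{ is satisfiable}]\le 2p(h,\bd).
\end{equation}
Let $\bd_i^{-}$ and $\bd_i^{0}$ be the sequences obtained from $\bd$ by
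replacing $d_i$ with $d_i-1$ and with $0$, respectively.

\begin{lemma}\label{lem:rec}
If $h\ge2$ and $S=S(\bd)$, then
\begin{multline*}
(h-1+S)\,p(h,\bd)=\frac34(h-1)\,p(h-2,\bd)\\
+\sum_{i:\,d_i\ge1}\frac{d_i}{2}
\Big(p(h-1,\bd_i^{-})+p(h+d_i-2,\bd_i^{0})\Big).
\end{multline*}
\end{lemma}

\begin{myproof}
Set $x$ to true and fix a clone $c$ of $x$. Its partner $c'$ is uniform
among the other $h-1+S$ clones. Reveal $c'$ and the polarities of
$c,c'$. The remaining clones are still matched uniformly, and their
polarities are still independent fair coins.

Suppose $c'$ is one of the other $h-1$ clones of $x$. With probability
$1/4$ both $c$ and $c'$ are negative, and there is no solution.
Otherwise the clause is satisfied, and deleting it leaves the degrees
$(h-2,\bd)$.

Suppose $c'$ is one of the $d_i$ clones of $v_i$. With probability $1/2$
the clone $c$ is positive. Then the clause is satisfied, and deleting it
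leaves the degrees $(h-1,\bd_i^{-})$. Otherwise the clause says that
$c'$ is true. Substitute $x$ or $\bar x$ for $v_i$, whichever makes $c'$
true, and delete the clause. The other $d_i-1$ clones of $v_i$ become
clones of $x$. Their polarities are either all kept or all flipped,
depending only on the polarity of $c'$, so they remain independent fair
coins. The degrees are now $(h+d_i-2,\bd_i^{0})$.
\end{myproof}

\subsection{An exponential bound}

When the hub meets a variable of degree $d$, its own degree changes by
$-1$ or by $d-2$ with equal probability, so by $(d-3)/2$ on average.
Such a variable is met with probability proportional to $d$. Hence the
hub tends to grow when $Q(\bd)>0$, and a large hub is likely to meet
itself and violate a clause. The next lemma accounts for both effects
in one induction.

\begin{lemma}\label{lem:exp}
Fix $K\ge2$ and $M\ge1$, and let $t\ge0$ be an integer. If all
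$d_i\le K$, $h+S(\bd)\le M$, and $Q(\bd)\ge tK^2$, then
\[
p(h,\bd)\le\exp\left(-\frac{t(h-1)}{8M}\right).
\]
\end{lemma}

\begin{myproof}
We use induction on $t$. If $t=0$ or $h\le1$, the right-hand side is at
least 1. So let $t\ge1$ and $h\ge2$, and put $S=S(\bd)$, $Q=Q(\bd)$,
and $\theta=(t-1)/(8M)$.

Passing from $\bd$ to $\bd_i^{-}$ or $\bd_i^{0}$ subtracts $2d_i-4$ or
$d_i(d_i-3)$ from $Q$, and both numbers are at most $K^2$. So the
induction hypothesis for $t-1$ applies to every term on the right in
Lemma~\ref{lem:rec}, and gives
\begin{equation}\label{eq:step}
p(h,\bd)\le\frac{e^{-\theta(h-1)}}{h-1+S}
\left(\frac34e^{2\theta}(h-1)
+\sum_{i}d_i\,\frac{e^{\theta}+e^{-\theta(d_i-2)}}{2}\right).
\end{equation}
From $tK^2\le Q\le KM$ we get $\theta\le 1/(8K)\le1/16$, and hence
$\frac34e^{2\theta}\le\frac78$. Next, $e^y\le1+y+y^2$ for $y\le1$, and
$1+(d-2)^2\le K^2$ for $1\le d\le K$. Thus the sum in \eqref{eq:step}
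is at most
\[
\sum_i d_i\left(1-\frac{\theta(d_i-3)}{2}+\frac{\theta^2K^2}{2}\right)
=S-\frac{\theta}{2}\big(Q-\theta SK^2\big)\le S,
\]
where the last step uses $\theta S\le t$. We conclude that
\[
p(h,\bd)\le e^{-\theta(h-1)}\left(1-\frac{h-1}{8(h-1+S)}\right)
\le \exp\left(-\Big(\theta+\frac1{8M}\Big)(h-1)\right),
\]
which is the required bound.
\end{myproof}

\subsection{Splitting variables of large degree}

To \emph{split} a variable is to divide its clones into groups and make
each group a new variable, keeping the matching and the polarities. A
satisfiable formula stays satisfiable, since every new variable can take
the value of the old one. If the groups are chosen without looking at
the matching or the polarities, the result is the random formula with
the new degree sequence.

\begin{proposition}\label{prop:unsat}
Let $\phi\sim\CM$, where $\xi$ has unbounded support and
$\E[\xi(\xi-3)]>0$. Then w.h.p.\ $\phi$ is unsatisfiable.
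\end{proposition}

\begin{myproof}
By monotone convergence there is an integer $K\ge7$ such that
$\E[\xi(\xi-3)\mathbf{1}_{\xi\le K}]>0$. Choose $0<\varepsilon<1$ so
that $\E[\xi(\xi-3-\varepsilon)\mathbf{1}_{\xi\le K}]>0$. By the law of
large numbers, w.h.p.
\begin{equation}\label{eq:small}
\sum_{i:\,d_i\le K}d_i(d_i-3)\ge\varepsilon\sum_{i:\,d_i\le K}d_i.
\end{equation}
Since $\xi$ has unbounded support, $\Delta=\max_i d_i$ tends to infinity
in probability. Condition on a degree sequence that satisfies
\eqref{eq:small} and $\Delta>K$.

Take a variable of degree $\Delta$ as the hub. Split every other
variable of degree greater than $K$ into variables with degrees in
$\{4,5,6,7\}$. Let $\bd'$ list the resulting degrees, excluding the hub,
and let $S'=S(\bd')\ge n-1$. All entries of $\bd'$ are at most $K$. Each
new variable has a degree $d$ with $d(d-3)\ge d\ge\varepsilon d$, so
\eqref{eq:small} gives $Q(\bd')\ge\varepsilon S'$.

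Apply Lemma~\ref{lem:exp} with $M=\Delta+S'$ and
$t=\lfloor\varepsilon S'/K^2\rfloor$. For large $n$ we have
$t\ge\varepsilon S'/(2K^2)$, and also $\Delta-1\ge\Delta/2$. By
\eqref{eq:union}, the conditional probability that $\phi$ is satisfiable
is at most
\[
2p(\Delta,\bd')
\le2\exp\left(-\frac{\varepsilon}{32K^2}\cdot
\frac{\Delta S'}{\Delta+S'}\right)
\le2\exp\left(-\frac{\varepsilon\min\{\Delta,n-1\}}{64K^2}\right).
\]
This bound tends to 0 in probability, which proves the proposition.
\end{myproof}

\section{Satisfiability of $\CM$, when $\E[\xi(\xi-3)]<0$}

By Lemma~\ref{lem:bicycle} it is enough to rule out long paths and
short bicycles. We first count them for a fixed degree sequence.

\begin{lemma}\label{lem:count}
Let $m\ge1$ be an integer with $R=S(\bd)-2m>0$. Put
$A=\sum_i\binom{d_i}{2}$, $\rho=A/R$, and $\Delta=\max_i d_i$. Then
\[
\Pr[\phi(\bd)\text{ is unsatisfiable}]
\le R\rho^m+\frac{\Delta^2}{R}\sum_{s=1}^{m-1}s^2\rho^s.
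\]
\end{lemma}

\begin{myproof}
Any $k\le m$ given disjoint pairs of clones are all clauses with
probability $\prod_{j=1}^k(S(\bd)-2j+1)^{-1}\le R^{-k}$. There are at
most $(2A)^s$ ways to choose the clones $a_1,b_1,\dots,a_s,b_s$ of a
path. Independently of the matching, their polarities are as required
with probability $2^{-s}$.

A path of length $m$ requires $m-1$ clauses, so the expected number of
such paths is at most $A^mR^{-(m-1)}=R\rho^m$. For a bicycle of length
$s<m$ we also choose the partners of $a_1$ and $b_s$, in at most
$(s\Delta)^2$ ways, and then $s+1$ disjoint pairs have to be clauses. So
the expected number of these bicycles is at most
$(s\Delta)^2A^sR^{-(s+1)}=s^2\rho^s\Delta^2/R$. Every longer bicycle
contains a path of length $m$, and the claim follows from
Lemma~\ref{lem:bicycle} and Markov's inequality.
\end{myproof}

\begin{proposition}\label{prop:sat}
Let $\phi\sim\CM$, where $\E[\xi(\xi-3)]<0$. Then w.h.p.\ $\phi$ is
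satisfiable.
\end{proposition}

\begin{myproof}
The assumption implies $\E\xi^2<\infty$. Condition on the degrees and
apply Lemma~\ref{lem:count} with $m=\lceil\sqrt n\,\rceil$. By the law
of large numbers,
\[
\frac Rn\to\E\xi\qquad\text{and}\qquad
\rho\to\frac{\E\xi^2-\E\xi}{2\E\xi}<1
\]
in probability. Also $\Delta^2/n\to0$ in probability, because for
independent degrees and every $\delta>0$
\[
\Pr[\Delta^2>\delta n]\le n\Pr[\xi^2>\delta n]
\le\delta^{-1}\,\E\big[\xi^2\mathbf{1}_{\xi^2>\delta n}\big]\to0.
\]
Hence both terms of the bound in Lemma~\ref{lem:count} tend to 0 in
probability. This proves the proposition, and with it
Theorems~\ref{the:main} and~\ref{the:OB}.
\end{myproof}

\end{document}
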